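\documentclass[11pt]{article}

\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}

\title{Motions of a rigid body with the angular velocity in a plane, on an
arbitrary level of the areas integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yehia found the potentials for which the angular velocity of a rigid body
can stay in a principal plane of inertia, provided that the areas constant is
zero. We remove this proviso. For any plane in the body and any gyrostatic
moment, the potentials admitting a non-precessional family of such motions
are described locally by three arbitrary functions, and time is found from
one integral. For a principal plane we give an explicit test on the
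potential, extend the Bobylev--Steklov solution to arbitrary moments of
inertia with nonzero areas constant, and list all polynomial potentials. Off
the zero level there are exactly two: the Bobylev--Steklov potential and one
quadratic potential.
\end{abstract}

\section{Introduction}

Since the equations of a rigid body can seldom be integrated in general, much
of what is known explicitly comes from invariant relations. One of the
simplest is that of Bobylev and Steklov \cite{bob,st}. If a heavy body has
$A=2C$ and its centre of mass lies on the first principal axis, the second
component $q$ of the angular velocity can vanish throughout the motion. This
happens for every value of the areas constant.

Yehia \cite{y} asked which axisymmetric fields allow $q=0$. He solved the
problem on the zero level of the areas integral, where it is linear. The
potential then contains two arbitrary functions, and he singled out several
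series of closed-form terms. Gorr and his co-authors \cite{g1,g2} later
constructed further potentials from three invariant relations of special
forms, one of them containing an arbitrary function. Linear invariant
relations for quadratic Hamiltonians are studied in \cite{kh,ol}, and the
book \cite{book} surveys the known solvable cases. We know of no description
of all admissible potentials off the zero level, where the problem is
nonlinear, and of no complete list of the polynomial ones on any level.

Both are given here. Section 2 contains a test for $q=0$ on an arbitrary
level. Section 3 gives the general form of the potential, for any plane and
for a gyrostat. That form is local, and in general it is a convergent
iteration rather than a closed formula. Closed-form cases are collected in
Section 4, and polynomial potentials are classified in Section 5.

Let $J=\mathrm{diag}(A,B,C)$ be the inertia matrix, $\bo=(p,q,r)$ the angular
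velocity, $\mathbf{k}$ a constant gyrostatic moment and $\bg$ the unit vector
along the axis of the field. The Euler--Poisson equations with a smooth
potential $V(\bg)$ are
\begin{equation}
\dot{\bM}=\bM\times\bo+\bg\times\nabla V,\qquad \dot{\bg}=\bg\times\bo,
\qquad \bM=J\bo+\mathbf{k}. \label{EP}
\end{equation}
They have the energy and areas integrals
\begin{equation}
h=T+V,\quad T=\tfrac12\bo\cdot J\bo,\qquad f=\bM\cdot\bg . \label{int}
\end{equation}
By a \emph{family} we mean a smooth function $\bo(\bg)$ on a domain of the
Poisson sphere such that every solution of $\dot{\bg}=\bg\times\bo(\bg)$
gives a solution of (\ref{EP}). The solutions of \cite{y} are families with
$q=0$ and $f=0$. We allow $f$ to take any value, and also to change from one
trajectory of the family to another.

\section{Solvable cases on an arbitrary level}

Let $\mathbf{k}=0$, $q=0$ and $A\neq C$, with $B$ arbitrary. We write
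\[
x=\gamma_1=s\sin\theta,\quad y=\gamma_3=s\cos\theta,\quad z=\gamma_2,\quad
\kappa=C/A ,
\]
so that $\partial_\theta=y\partial_x-x\partial_y$. We use $x,y$ as
coordinates on a hemisphere, so $z$ is treated as a function of $x,y$ in all
derivatives. The Poisson equations give $d/dt=zX$, where
$X=r\partial_x-p\partial_y$, and the Euler equations become
\begin{equation}
AXp=V_y,\qquad CXr=-V_x,\qquad pr=\nu:=\frac{\partial_\theta V}{A-C}.
\label{red}
\end{equation}
The first two are the known planar reduction of Suslov's problem
\cite{koz,fj}. The third says that the constraint $q=0$ needs no reaction.

Put
\begin{equation}
\alpha=\nu_x-V_y/A,\qquad \beta=\nu_y-V_x/C , \label{ab}
\end{equation}
and let $\varepsilon_1=Xp-V_y/A$, $\varepsilon_2=Xr+V_x/C$ be the errors in
the first two equations. For arbitrary functions $p,r$ we have
\begin{align*}
X(pr-\nu)&=r\varepsilon_1+p\varepsilon_2-(\alpha r-\beta p),\\
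X(\alpha r-\beta p)&=\alpha\varepsilon_2-\beta\varepsilon_1+\Delta,\\
\Delta&=r^2\alpha_x-pr(\alpha_y+\beta_x)+p^2\beta_y-\alpha V_x/C-\beta V_y/A .
\end{align*}
Every family therefore satisfies $\alpha r=\beta p$ and $\Delta=0$. Where
$\nu\alpha\beta\neq0$ this means
\begin{equation}
p^2=\nu\alpha/\beta,\qquad r^2=\nu\beta/\alpha,\qquad pr=\nu , \label{pr}
\end{equation}
\begin{equation}
\nu\left[\beta^2\alpha_x-\alpha\beta(\alpha_y+\beta_x)+\alpha^2\beta_y\right]
=\alpha\beta\left(\alpha V_x/C+\beta V_y/A\right). \label{pde}
\end{equation}
Conversely, (\ref{pr}) and (\ref{pde}) give a homogeneous linear system for
$\varepsilon_1,\varepsilon_2$ with determinant $\alpha r+\beta p=2\alpha
r\neq0$. Hence they imply (\ref{red}). On the family,
\begin{equation}
h=V+\frac{\nu(A\alpha^2+C\beta^2)}{2\alpha\beta},\qquad
f=\frac{r}{\beta}\,(Ax\alpha+Cy\beta). \label{hf}
\end{equation}
The condition $Ax\alpha+Cy\beta=0$ is the linear equation of \cite{y},
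written in our coordinates.

We turn to the degenerate cases. Suppose $\nu=0$ on an open set. Then $p=0$
or $r=0$ on a smaller one, so one of $V_x,V_y$ vanishes there, and $\nu=0$
makes $V$ constant there. Where $\nu\neq0$, the functions $\alpha$ and
$\beta$ vanish together. Suppose that $\alpha=\beta=0$ on a domain, that is,
\begin{equation}
\partial_\theta V_x=(2-\kappa)V_y,\qquad \partial_\theta V_y=(1/\kappa-2)V_x .
\label{deg}
\end{equation}
The equation $\alpha_y=\beta_x$ gives $V_{xx}=\kappa V_{yy}$. Then
$\alpha_x=\kappa\beta_y$ gives $(1+\kappa)V_{xy}=0$, and $\alpha_y=0$ gives
$(1-\kappa)V_{yy}=0$. So $V$ is linear in $x,y$. By (\ref{deg}), a
nonconstant $V$ is either $ax+\mathrm{const}$ with $A=2C$, or the same with
the first and third axes interchanged. This is the Bobylev--Steklov case, in
which $p=p_0$, $r=ay/(Cp_0)$ is a family for every constant $p_0\ne0$.

We have proved the following.

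\begin{theorem}
Let $A\neq C$ and $\mathbf{k}=0$. On a domain where $z\nu\alpha\beta\neq0$, a
family with $q=0$ exists if and only if $\nu\alpha\beta>0$ and $V$ satisfies
(\ref{pde}). It is unique up to the sign of $\bo$ and is given by (\ref{pr}).
If one of the functions (\ref{hf}) is not constant, its level curves are the
trajectories, and $t=\int dx/(zr)$ along them.

If a family with $q=0$ exists on a domain where $\nu\alpha\beta\equiv0$, then
on some open subset $V$ is constant or is the Bobylev--Steklov potential.
\end{theorem}

The case in which both $f$ and $h$ are constant is included in the next
section, and its potential is written out in (\ref{cc}).

\section{The general form of the potential}

Equation (\ref{pde}) is nonlinear and of third order. We solve the problem in
characteristic variables, and this requires neither a principal plane nor
$\mathbf{k}=0$. Any plane in the space of angular velocities can be written
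as
\begin{equation}
\be\cdot\bM=c,\qquad |\be|=1 , \label{plane}
\end{equation}
its normal being $J\be$. Let $z=\be\cdot\bg$, and let $\theta$ be the
longitude about $\be$, so that $\partial_\theta\bg=\be\times\bg$. For
$\be=(0,1,0)$ this agrees with Section 2. With
$\chi=\bM\cdot(\be\times\bg)$, relation (\ref{plane}) gives
\begin{equation}
\bM=\frac{(c-fz)\be+(f-cz)\bg+\chi\,\be\times\bg}{1-z^2},\qquad
\bo=J^{-1}(\bM-\mathbf{k}). \label{M}
\end{equation}
Thus $T$ and the velocities
\[
\dot z=Z:=\bo\cdot(\be\times\bg),\qquad
\dot\theta=\Theta:=\frac{z\,\bo\cdot\bg-\bo\cdot\be}{1-z^2}
\]
are known functions of $z,\theta,f,\chi$. The partial derivatives of $T$ are
\[
T_\chi=\frac{Z}{1-z^2},\qquad T_f=\frac{\bo\cdot(\bg-z\be)}{1-z^2},\qquad
T_\theta=\bo\cdot(\be\times\bM).
\]

Take any functions $f,\chi,V$ of $\bg$ and put $h=T+V$. Let
\[
\mathbf{E}=\dot{\bM}-\bM\times\bo-\bg\times\nabla V ,
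\]
the dot being the derivative along $\dot{\bg}=\bg\times\bo$. Scalar
multiplication gives
\[
\mathbf{E}\cdot\bg=\dot f,\qquad \mathbf{E}\cdot\bo=\dot h,\qquad
\mathbf{E}\cdot\be=-T_\theta-V_\theta=T_\chi\chi_\theta+T_ff_\theta-h_\theta .
\]
The determinant of the vectors $\be,\bg,\bo$ is $Z$. So where $Z\neq0$ we
have a family if and only if
\begin{equation}
\dot f=0,\qquad \dot h=0,\qquad h_\theta=T_\chi\chi_\theta+T_ff_\theta .
\label{three}
\end{equation}

Near a point $z=z_0$, $\theta=\psi_0$ with $Z\neq0$, label each trajectory by
the longitude $\psi$ at which it crosses the parallel $z=z_0$. Then $z,\psi$
are local coordinates, and the first two conditions say that $f=f(\psi)$ and
$h=h(\psi)$. The third condition involves only derivatives along the
parallels, and becomes $h'=T_\chi\chi_\psi+T_ff'$. Together with
$\partial\theta/\partial z=\Theta/Z$ it gives
\begin{equation}
\begin{aligned}
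\theta(z,\psi)&=\psi+\int_{z_0}^{z}\frac{\Theta}{Z}\,dz,\\
\chi(z,\psi)&=\chi_0(z)+\int_{\psi_0}^{\psi}
\frac{(1-z^2)h'(\psi)-f'(\psi)\,\bo\cdot(\bg-z\be)}{Z}\,d\psi ,
\end{aligned}
\label{G}
\end{equation}
where $\chi_0(z)=\chi(z,\psi_0)$.

Now let $f(\psi)$, $h(\psi)$ and $\chi_0(z)$ be prescribed, with $Z\neq0$ at
the initial point. Then (\ref{G}) is a Goursat problem of a classical type
\cite{dar}. The integrands are smooth functions of $z,\psi,\theta,\chi$ and
contain no derivatives of the unknowns. On a small rectangle the right-hand
sides therefore define a contraction in the uniform norm, and successive
approximations converge to the unique solution.

This solution is smooth. Indeed, if $\theta,\chi$ are of class $C^j$, so are
$\theta_z$ and $\chi_\psi$. The remaining derivatives
$\partial_\psi^{j+1}\theta$ and $\partial_z^{j+1}\chi$ are continuous because
solutions of ordinary differential equations depend differentiably on
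parameters.

Since $\theta_\psi=1$ at $z=z_0$, the variables $z,\psi$ are local
coordinates on the sphere. Define
\begin{equation}
V=h(\psi)-T\bigl(z,\theta(z,\psi),f(\psi),\chi(z,\psi)\bigr). \label{V}
\end{equation}
Then $\dot\psi=0$ and (\ref{three}) holds. This establishes the next theorem.

\begin{theorem}
Let $J$, $\mathbf{k}$ and the plane (\ref{plane}) be arbitrary. Any three
smooth functions $f(\psi)$, $h(\psi)$, $\chi_0(z)$, with $Z\neq0$ at the
initial point, determine by (\ref{G}), (\ref{V}) and (\ref{M}) a local
potential and a family with angular velocity in that plane. The trajectories
are the curves $\psi=\mathrm{const}$, with areas constant $f(\psi)$ and
energy $h(\psi)$, and on each of them $t=\int dz/Z$.

Conversely, near a point where $\dot z\neq0$, every potential with such a
family arises in this way, and the family determines the three functions.
\end{theorem}

In particular, each prescribed level $f=\mathrm{const}$ carries two arbitrary
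functions. If $f=c=0$ and $\mathbf{k}=0$, the ratio $\Theta/Z$ does not
contain $\chi$. The system then decouples and $\chi^2$ is found by a
quadrature. For $\be=(0,1,0)$ this is the solution of \cite{y}, with $h$ and
$\chi_0$ in the roles of its two functions.

Theorem 2 leaves out the families with $\dot z\equiv0$, which are precessions
about $\be$. In the setting of Section 2 they do not occur. There
$\dot z=py-rx$, so such a family has $(p,r)=f\cdot(x,y)/I$, where
\[
I=Ax^2+Cy^2 .
\]
Where $f\neq0$, both $f$ and $h$ depend only on $z$, and $V=h-f^2/(2I)$.
Equations (\ref{red}) give
\[
xV_x+yV_y=f^2\left[\frac{Cx^2+Ay^2}{I^2}-\frac{2(A-C)^2x^2y^2}{I^3}\right].
\]
As functions of $\theta$, the right side has triple poles at the complex
zeros of $I$, while the left side has at most simple ones. Hence $f=0$, the
body is at rest and $V$ is constant.

\section{Generalization of the Bobylev--Steklov case and other closed forms}

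We return to $\mathbf{k}=0$, $q=0$. Table 1 lists three families with nonzero
areas constant, each valid for all $A,B,C$ and checked by substitution in
(\ref{red}). Here $\rho=Cx^2+Ay^2$, the constants $\mu,\varepsilon$ belong to
the potential, and $\lambda$ labels the trajectories.

\[
\begin{array}{lllll}
\hline
V & p & r & \text{Trajectories} & f\\ \hline
-\frac12C\mu^2(x+\varepsilon)^{2-2\kappa} & -\kappa\mu y(x+\varepsilon)^{-\kappa}
& \mu(x+\varepsilon)^{1-\kappa} & y=\lambda(x+\varepsilon)^{\kappa}
& C\mu\varepsilon\lambda\\[3pt]
-\frac12\mu^2\rho & \mu y & \mu x & xy=\lambda & (A+C)\mu\lambda\\[3pt]
-\frac12\mu^2/\rho & -\mu y/\rho & \mu x/\rho & y=\lambda x
& \frac{(C-A)\mu\lambda}{C+A\lambda^2}\\[3pt] \hline
\end{array}
\]
\begin{center}
Table 1: Closed-form families with $q=0$ off the zero level.
\end{center}

The first row extends the Bobylev--Steklov solution to an arbitrary body. As
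in that solution, $p=-\kappa\mu\lambda$ is constant during the motion. Time
is given by
\[
\mu t=\int\frac{(x+\varepsilon)^{\kappa-1}\,dx}
{\sqrt{1-x^2-\lambda^2(x+\varepsilon)^{2\kappa}}}.
\]
For $A=2C$ the potential is linear, and $\varepsilon$ becomes a constant of
integration. For $\kappa=3/2$ and $\kappa=2$ the potential is rational and
the integral is elliptic. For $\varepsilon=0$ we recover a zero-level term of
\cite{y}. For $\varepsilon>1$ the potential is analytic on the whole sphere.

In the second row $\mu t=\int dx/\sqrt{x^2-x^4-\lambda^2}$. This solution has
three linear invariant relations, a type long studied for the Kirchhoff
equations \cite{kh}, and we do not claim it as new. What matters here is its
uniqueness, proved in Section 5. In the third row $z$ is a linear function of
time.

When $f$ and $h$ are both constant, (\ref{G}) gives $\chi=\chi_0(z)$, and the
potential is explicit for any plane. For $q=0$ we find
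$Ap=(fx+\chi y)/s^2$, $Cr=(fy-\chi x)/s^2$ and
\begin{equation}
V=h-\frac{(f\gamma_1+\chi\gamma_3)^2}{2A(\gamma_1^2+\gamma_3^2)^2}
-\frac{(f\gamma_3-\chi\gamma_1)^2}{2C(\gamma_1^2+\gamma_3^2)^2},\qquad
\chi=\chi(\gamma_2). \label{cc}
\end{equation}
This carries the term $(A\gamma_1^2+C\gamma_3^2)G(\gamma_2)$ of \cite{y},
with its arbitrary function, to every level $f$. The trajectories satisfy
\[
C\frac{dx}{d\tau}=fy-\chi x,\qquad A\frac{dy}{d\tau}=-fx-\chi y,\qquad
t=\int\frac{s^2}{z}\,d\tau .
\]
For constant $\chi$ this system is linear, and only the last integral
remains.

\section{The complete list of polynomial potentials}

Let $\mathbf{k}=0$, and number the axes so that $A>C$, that is, $0<\kappa<1$.
Let $V$ be a real polynomial, nonconstant on the sphere, which admits a
family with $q=0$. Every polynomial on the sphere has a unique form
$P_0(x,y)+zP_1(x,y)$. The operators $\partial_\theta$, $z\partial_x$ and
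$z\partial_y$ generate rotations, so $\nu$, $z\alpha$ and $z\beta$ are
polynomials. By Section 2, $\nu\not\equiv0$. We put
\[
D=Ax\partial_x+Cy\partial_y
\]
and call $u$ \emph{homogeneous of weight $w$} if $Du=Awu$. Thus $x$ has
weight $1$ and $y$ has weight $\kappa$.

\subsection{The zero level}

If $f\equiv0$, we can write
\begin{equation}
p=-y\sqrt{2C\Lambda/A},\qquad r=x\sqrt{2A\Lambda/C},\qquad V=h-I\Lambda ,
\label{zero}
\end{equation}
where $xy\Lambda=-\nu/2$ is a polynomial. The field $X$ is parallel to $D$.
By Section 3, the equations of motion are equivalent to $Xh=0$ and $pr=\nu$,
that is, to
\[
Dh=0,\qquad h_\theta=I\Lambda_\theta .
\]
So $xyh=P_0+zP_1$ is homogeneous of weight $1+\kappa$, and so are its two
parts. The polynomial $(1-x^2-y^2)P_1^2$ is homogeneous only if $P_1=0$. The
only possible monomials in $P_0$ are $xy$ and $y^{1+a}$, where $a=A/C$. Hence
\[
h=h_0+by^a/x,\qquad \Lambda_\theta=-by^{a-1}/(Cx^2),
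\]
with $b=0$ unless $a$ is an integer.

An odd $a\ge3$ also forces $b=0$. Indeed,
\[
\int\frac{\cos^{a-1}\theta}{\sin^2\theta}\,d\theta
=-\frac{\cos^{a-2}\theta}{\sin\theta}-(a-2)\int\cos^{a-3}\theta\,d\theta
\]
is then not periodic. For $a=2m$ we integrate along a parallel, using
$dx=y\,d\theta$, and obtain
\begin{equation}
\Lambda=-\frac bC\,\Sigma_m-G(z),\qquad
\Sigma_m=\sum_{j=0}^{m-1}\frac{(-1)^j}{2j-1}\binom{m-1}{j}
x^{2j-1}(x^2+y^2)^{m-1-j}. \label{Lam}
\end{equation}
When $b=0$ we have simply $\Lambda=-G(z)$. In either case $xyG(z)$ is a
polynomial, so $G$ is one too. Thus $V=h_0+IG(z)+bW_m$, where
\begin{equation}
W_m=y^{2m}/x+(2mx^2+y^2)\Sigma_m . \label{W}
\end{equation}
The poles in (\ref{W}) cancel, and $W_m$ is a form of degree $2m-1$. For
example, $W_1=-2x$ and $W_2=-8x^3-6xy^2$. These are terminating members of
the hypergeometric series of \cite{y}; we have shown that there are no other
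polynomials.

The motion is real where $\Lambda>0$. Such points always exist if $b\neq0$,
since $\Lambda$ then has a simple pole on $x=0$. If $b=0$, they exist exactly
when $G$ takes a negative value in $(-1,1)$.

\subsection{Poles and weights off the zero level}

From now on $f\not\equiv0$, and $V$ is not the Bobylev--Steklov potential. By
Theorem 1, $p^2$, $r^2$, $h$ and $f^2$ are rational. We continue them to the
complex sphere $x^2+y^2+z^2=1$. This is a smooth affine surface, so a
rational function without polar curves is a polynomial. We use the following
elementary fact: if a vector field annihilates a rational function and is
regular at the generic points of one of its zero or polar curves, then it is
tangent to that curve.

\paragraph{Poles of the velocities.}
On a polar curve of $r^2$, the functions $p^2=\nu^2/r^2$ and $p/r=\nu/r^2$
vanish, so $h$ has a pole. The field $zX/r$ annihilates $h$ and equals
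$z\partial_x$ on the curve. Hence $y$ is constant on it. In the same way, $x$
is constant on every polar curve of $p^2$. Therefore
\begin{equation}
Q_1(y)\,r^2\ \text{ and }\ Q_2(x)\,p^2\ \text{ are polynomials} \label{poles}
\end{equation}
for some nonzero real polynomials $Q_1,Q_2$.

\paragraph{The direction of motion.}
Introduce the nonzero rational functions
\[
\Phi=Cyr/f,\qquad \Psi=Axp/f=1-\Phi .
\]
The equation $Xu=0$ for a first integral takes the form
\begin{equation}
\Phi\,Du=Cyu_y . \label{fi}
\end{equation}
On a polar curve of $\Phi$, at least one of $p^2,r^2$ is finite, because
$pr=\nu$. So $f^2=C^2y^2r^2/\Phi^2=A^2x^2p^2/\Psi^2$ vanishes there. By
(\ref{fi}), the field $zD$ is tangent to the curve. The curve is not $z=0$,
since $zDz=-I$. Its projection to the $(x,y)$-plane is thus invariant under
$D$, and has a homogeneous equation. Consequently
\begin{equation}
\Phi=(P_0+zP_1)/S \label{Phi}
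\end{equation}
with real polynomials $P_0,P_1,S$ in $x,y$, of which $S$ is homogeneous.

\paragraph{Leading terms.}
Replace $x,y$ by $\sigma x,\sigma^\kappa y$ and let $\sigma\to\infty$, on the
branch $z\sim ix$. Each of our nonzero functions behaves as
$\sigma^{\wt u}(\hat u+o(1))$, where the \emph{leading term} $\hat u$ is
homogeneous of weight $\wt u$. The convergence is locally uniform near
generic complex $x,y$, so it may be differentiated. In a real polynomial
$P_0+zP_1$ the leading terms of the two parts cannot cancel, as one is real
and the other imaginary. So the weight of a polynomial is the largest weight
of its monomials, with $z$ counted as having weight $1$.

Similar expansions hold as $\sigma\to0$, on each of the branches $z\to\pm1$.
In any of these three limits, if $\Phi$ is unbounded, then (\ref{fi}) shows
that the leading term of every nonzero first integral is annihilated by $D$.
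Such an integral tends to a finite nonzero limit.

This cannot happen as $\sigma\to0$. For then $Ap^2+Cr^2=2(h-V)$ and $pr=\nu$
would be bounded, hence so would $p$ and $r$, and $f^2$ would tend to zero.
So $\Phi$ is bounded on both branches, and no monomial of $P_0$ or $P_1$ in
(\ref{Phi}) has weight less than $\wt S$. Two possibilities remain:
\begin{itemize}
\item[(a)] $P_1=0$ and $D\Phi=0$;
\item[(b)] $\wt\Phi>0$, and then $\wt f=0$ and $\wt h\le0$.
\end{itemize}

\paragraph{The weight of the potential.}
In both cases $\wt\Phi=\wt\Psi$. Putting $n=\wt r^2$, we get
$\wt p=n/2+\kappa-1$. Since $\wt\nu=n+\kappa-1\geq0$, we have $n>0$. The
operator $X$ raises weights by at most $n/2-1$, so (\ref{red}) gives
\[
\wt V_x\le n-1,\qquad \wt V_y\le n+\kappa-2<n-\kappa .
\]
Hence $\wt V=\wt DV\le n$, and the part of $V$ of weight $n$ does not depend
on $y$. It equals $vx^n$, where the complex constant $v$ is zero unless $n$
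is an integer. The part of $h$ of weight $n$ is
\begin{equation}
h_n=\tfrac12C\hat r^2+vx^n . \label{hn}
\end{equation}

The value $n=1$ is impossible. In that case the bounds leave
$V=a_1x+a_2z+\mathrm{const}$. Then $\nu=a_1y/(A-C)$ and $\alpha=a_2y/(Az)$,
so $a_1a_2\neq0$. By (\ref{pr}), $r^2$ is a linear form in $x,z$. Applying
(\ref{poles}) to $p^2=\nu^2/r^2$, we see that this form is a multiple of $x$.
Then $V_x=-CXr$ is constant, contrary to $a_2\neq0$.

\subsection{Case (a)}

Let $F$ be the leading term of $f^2$. By (\ref{poles}) it is a Laurent
polynomial in $x,y$, and its weight is $d=n+2\kappa$. Since $\Phi$ is
homogeneous of weight zero, $F$ and $h_n$ also satisfy (\ref{fi}). Hence
$\Phi=\kappa yF_y/(d\,F)$ and $h_n=c_0F^{n/d}$ for a constant $c_0$. Equation
(\ref{hn}) becomes
\begin{equation}
\frac{C}{2A^2d^2}\,\frac{F_y^2}{F}=c_0F^{n/d}-vx^n . \label{F}
\end{equation}

Suppose $F$ is not a monomial. Then $\kappa=l_1/l_2$ in lowest terms, with
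$l_2\geq2$, and $F$ has a factor $y^{l_2}-\lambda x^{l_1}$ with
$\lambda\ne0$. So for fixed $x\neq0$ it has at least two distinct nonzero
roots in $y$.

If $c_0=0$ or $v=0$, then (\ref{F}) makes $F^{1/2}$ or $F^{\kappa/d}$ linear
in $y$, which allows only one root. If $c_0v\neq0$, the left side of
(\ref{F}) is finite and nonzero at each nonzero root, so the root is double.
As $F^{n/d}$ is rational, $2n/d$ is an integer. Since $0<n<d$, this gives
$2n=d$, or $n=2\kappa$. But $n$ is an integer because $v\neq0$, so $n=1$,
which has been excluded.

Thus $F$ is a monomial, and $\Phi,\Psi$ are constants. Substituting
$r=f\Phi/(Cy)$ and $p=f\Psi/(Ax)$ in (\ref{red}) gives
\[
V_x=-C\nu/y,\qquad V_y=-A\nu/x .
\]
Therefore $V=g(\rho)$ with $\rho=Cx^2+Ay^2$, and $f^2$ is a constant multiple
of $x^2y^2g'(\rho)$. Equation (\ref{fi}) for $f^2$ reads
\[
(A\Phi-C\Psi)g'+AC(\Phi x^2-\Psi y^2)g''=0 .
\]
If $g''\not\equiv0$, then $\Phi x^2-\Psi y^2$ must be proportional to $\rho$.
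This gives $A\Phi=-C\Psi$ and $2g'+\rho g''=0$. It is the third row of
Table 1, which is not polynomial. So $g''=0$ and $A\Phi=C\Psi$. Now
$f^2=-2g'(A+C)^2x^2y^2$ shows that $g'<0$, and we have the second row of
Table 1.

\subsection{Case (b)}

We show that this case does not occur. Here $h_n=0$, so $\hat r^2=-2vx^n/C$,
and $n\geq2$ is an integer. Since $\hat\Psi=-\hat\Phi$, we have
$\hat p=-\kappa y\hat r/x$. From (\ref{ab}) and $\alpha r=\beta p$,
\[
\hat\beta=(n/2-\kappa)\,\hat r^2/x,\qquad \hat\alpha=-\kappa y\hat\beta/x .
\]
The leading terms of the polynomials $z\beta$ and $z\alpha$ are thus nonzero
multiples of $x^n$ and $x^{n-1}y$.

We shall also let $x\to\infty$ with $y$ fixed and $z=ix+O(1/x)$. In this
limit a polynomial of weight $w$ is $O(x^{[w]})$, where $[w]$ is the integer
part, and its quotient by $x^w$ has a limit independent of $y$. A real
polynomial that does not vanish identically on a real plane section
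$y=\mathrm{const}$ behaves there as a nonnegative integer power of $x$.

\paragraph{Step 1: $r^2$ is a polynomial.}
Take $Q_1$ in (\ref{poles}) of least degree, and put $R=Q_1r^2$. The plane
sections $y=\mathrm{const}$ are irreducible, except for $y=\pm1$, each of
which is a pair of complex conjugate lines. Since $R$ is real, it vanishes on
no component of $Q_1=0$. The identity $\alpha r^2=\beta\nu$ gives
\[
z\alpha/Q_1=z\beta\nu/R ,
\]
so this function has no polar curves and is a polynomial. Its leading term is
a multiple of $x^{n-1}y^{1-\deg Q_1}$, whence $\deg Q_1\le1$.

Suppose $Q_1=y-y_0$. On $y=y_0$ the polynomial $z\alpha/Q_1$ grows exactly as
$x^{n-1}$, and $z\beta$ exactly as $x^n$. The same identity then shows that
$\nu\not\equiv0$ there and that $R$ grows at least as $x$. On the other hand,
the polynomial $(y-y_0)Q_2(x)h$ has weight at most $\deg Q_2+\kappa$, and it
equals $\frac12CQ_2R$ on $y=y_0$. So $R$ is bounded as $x\to\infty$. This
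contradiction proves that $Q_1$ is constant.

\paragraph{Step 2: two auxiliary polynomials.}
By Step 1, the functions
\begin{equation}
\begin{aligned}
P&=fr=Ax\nu+Cyr^2,\\
\Pi&=f^2-2Ax^2h=2ACxy\nu+C(Cy^2-Ax^2)r^2-2Ax^2V
\end{aligned}
\label{PP}
\end{equation}
are polynomials, with $\wt P=n/2$ and $\wt\Pi\le2$. Adding a constant to $V$
changes $\Pi$ by a multiple of $x^2$. We may therefore assume
\[
\Pi=\pi_0(y)+x\pi_1(y)+z\pi_2(y)+c_1xz .
\]
Multiply the identity $X\Pi=-4Axrh$ by $Axr$ and use (\ref{PP}). The result
is
\begin{equation}
r^2E=P(\Pi_y-2AP),\qquad E:=D\Pi-2A\Pi . \label{E}
\end{equation}
Since $Dz=Az+[(A-C)y^2-A]/z$, we also have
\begin{multline*}
E=(Cy\pi_0'-2A\pi_0)+x(Cy\pi_1'-A\pi_1)+z(Cy\pi_2'-A\pi_2)\\
+(\pi_2+c_1x)\,\frac{(A-C)y^2-A}{z}.
\end{multline*}

\paragraph{Step 3: the form of $\Pi$.}
Let $x\to\infty$ with $y$ fixed. We claim that $P\Pi_y=o(x^n)$. We have
$\Pi_y=O(x)$ and $P=O(x^{n/2})$, which suffices for $n\ge3$. For $n=2$, $P$
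is the sum of a linear form in $x,z$ and a polynomial in $y$. On $y=0$ it
equals $-Ax^2V_y/(A-C)$, and $V_y$ is a polynomial there. So the linear form
is zero, $P=O(1)$, and the claim holds again.

By (\ref{E}), $E$ now tends to a limit independent of $y$. Separating real
and imaginary parts in the expression for $E$, we find
\[
Cy\pi_1'=A\pi_1,\qquad Cy\pi_2'=A\pi_2,\qquad c_1=0,\qquad
Cy\pi_0'-2A\pi_0=\mathrm{const}.
\]
Also $\Pi=0$ at $x=y=0$, by (\ref{PP}). Hence
\[
\Pi=k_0y^{2/\kappa}+(k_1x+k_2z)y^{1/\kappa},\qquad
E=k_2y^{1/\kappa}\,\frac{(A-C)y^2-A}{z},
\]
where a constant $k_j$ is zero if the corresponding exponent is not an
integer.

\paragraph{Step 4: the contradiction.}
On $x=0$, (\ref{PP}) gives $\Pi=CyP$. If $k_2\neq0$, then $P$ contains the
monomial $zy^{1/\kappa-1}$, so $n/2\geq2-\kappa\geq\wt\Pi_y$. The right side
of (\ref{E}) then has weight at most $n$, while the left side has weight
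$n+2\kappa$. Therefore $k_2=0$, $E=0$ and $\Pi_y=2AP\not\equiv0$.

Comparing weights gives $n=4-2\kappa$. Hence $n=3$, $A=2C$ and
$\Pi=k_0y^4+k_1xy^2$. Eliminating $r^2$ from (\ref{PP}) gives
\[
Ax(I\nu-2xyV)=y\Pi+(Ax^2-Cy^2)P ,
\]
which in the present case is
\[
LV:=(2x^2+y^2)\partial_\theta V-2xyV=\frac{k_0}{C}xy^3+\frac{k_1}{4C}(2x^2y+y^3).
\]
The operator $L$ commutes with multiplication by $z$ and raises the ordinary
degree of a form in $x,y$ by two. On forms of degrees one and two,
\begin{gather*}
Lx=y^3,\qquad Ly=-2x^3-3xy^2,\\
Lx^2=2xy(x^2+y^2),\qquad Ly^2=-4xy(x^2+y^2),\qquad L(xy)=y^4-x^2y^2-2x^4 .
\end{gather*}
Neither $2x^2y+y^3$ nor $xy^3$ is in the image. So $k_0=k_1=0$ and
$P=fr\equiv0$, a contradiction.

\subsection{The final list}

Collecting the results of this section, we obtain the following.

\begin{theorem}
Let $A>C$ and $\mathbf{k}=0$, and let $V$ be a polynomial that is not
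constant on the Poisson sphere. A family with $q=0$ exists if and only if, up
to an additive constant, $V$ has one of the forms
\begin{align}
V&=(A\gamma_1^2+C\gamma_3^2)\,G(\gamma_2)+b\,W_m(\gamma_1,\gamma_3),
\label{L1}\\
V&=-\tfrac12\mu^2(C\gamma_1^2+A\gamma_3^2). \label{L2}
\end{align}
In (\ref{L1}), $G$ is a polynomial, $W_m$ is given by (\ref{W}), and $b=0$
unless $A=2mC$ for a positive integer $m$. If $b=0$, then $G$ must take a
negative value in $(-1,1)$.

Motions off the zero level of the areas integral occur in these families only
for (\ref{L2}) and for the Bobylev--Steklov potential, which is (\ref{L1})
with $m=1$, $G=0$. Only the latter has a family lying on one fixed nonzero
level.
\end{theorem}

The solutions are given by (\ref{zero}) and (\ref{Lam}), by the second row of
Table 1, and by the Bobylev--Steklov formulas of Section 2. For the last
assertion of the theorem, note that $f=(A+C)\mu xy$ is not constant for
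(\ref{L2}). In the Bobylev--Steklov case, the equations
$2Cxp^2-fp+ay^2=0$ and $r=ay/(Cp)$ define a family on any level $f$.

The polynomial hypothesis cannot be weakened to analyticity on the sphere, as
the first row of Table 1 with $\varepsilon>1$ shows.

\end{document}
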